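# Line shape and number of superscars

Claude

*Autonomous unpublished manuscript*

**Abstract.** Scar states of pseudo-integrable surfaces are proved to have an asymptotically exact Breit–Wigner profile after averaging over a stretch of the surface. For the barrier billiard its width is found in closed form. For a class of Veech surfaces, of order $E$ scar states lie below energy $E$, but on almost every affine image the number of eigenfunctions reproducing one of them at its predicted energy is $E^{5/7+o(1)}$.

PACS numbers: 05.45.Mt, 03.65.Sq, 42.25.Fx

&nbsp;

Wave functions of integrable systems are attached to invariant tori, while almost all wave functions of ergodic systems spread uniformly [1]. Billiards in rational polygons generally belong to neither class. They unfold into flat surfaces with conical points [2], called translation surfaces, on which periodic orbits fill cylindrical channels.

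Bogomolny and Schmit [3] argued that diffraction turns the edges of such a channel into mirrors, so that it carries long-lived scar states. They fitted the overlaps of these states with exact eigenfunctions by a Breit–Wigner curve of width proportional to $n^2/\sqrt k$, where $n$ is the transverse quantum number and $k$ the momentum. For Veech polygons they estimated that channels of length up to $k^{1/3}$ contribute, and that scar states are about as numerous as eigenfunctions.

In this letter the Breit–Wigner law is proved, uniformly in the channel length and in $n$, and the eigenfunctions which reproduce a single scar state are counted. Their number grows as $E^{5/7}$, and the main contribution comes from channels of length $k^{1/7}$. All results involve an average over deformations, or hold for almost every deformation. Nothing is asserted about one prescribed polygon.

The picture of [3] rests on scattering by an open array of half-planes [4]. It was developed in [5] and observed in microwave cavities [6], but not proved for a closed system. Marklof and Rudnick showed that almost all eigenfunctions of a rational polygon equidistribute in position [7], and Friedland and Ueberschär constructed quasimodes localized in momentum [8]. The closest rigorous work concerns the stadium. Building on Hassell's variation of a parameter [9], Li and Zworski [10] obtained eigenfunctions concentrating in the rectangle for almost every stretch. Their theorems give no rate, line shape or count. Counting bouncing-ball modes through their decay rates was proposed on physical grounds in [11].

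The stretch will be made complex and harmonic measure used, as in [10]. That analyticity produces Cauchy distributions is also known [12]. The obstacle here is that the scar energy moves with the stretch by much more than the line width. If the energy follows it, the form multiplying the stretch parameter becomes indefinite. The key step is to show that this form remains positive on the relevant solutions.

Let $X$ be a compact connected translation surface. Let $E_\lambda,\Psi_\lambda$ be the eigenvalues and orthonormal eigenfunctions of $-\Delta$ with form domain $H^1(X)$. Suppose that in the $x$ direction $X$ splits into a channel $\mathcal C$ of length $l$ and width $w$, and at least one further channel. The further channels have lengths $l_i$ and widths $w_i$. Their boundary circles are glued along singular diagonals (SD), the segments joining conical points. For $m,n\ge1$ the scar states vanish outside $\mathcal C$, and inside it

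$$\psi_\pm=\sqrt{\frac2{lw}}\,e^{\pm ikx}\sin\frac{\pi ny}{w},\qquad k=\frac{2\pi m}{l},\qquad E_{m,n}=k^2+\Big(\frac{\pi n}{w}\Big)^2. \tag{1}$$

They span the scar plane $\mathcal S$. Put

$$u=\frac{\pi n}{w}\sqrt{\frac lk},\qquad \Gamma=\frac{2\pi^2n^2}{w^3}\sqrt{\frac lk},\qquad \kappa=\min_i\operatorname{dist}\Big(\frac{ml_i}{l},\mathbb Z\Big). \tag{2}$$

Here $u$ is the perturbation parameter of [3], and $\kappa$ measures the detuning of the other channels. Call $\mathcal S$ *admissible* if

$$u\le\varepsilon_0\sqrt\kappa , \tag{3}$$

where $\varepsilon_0$ is a sufficiently small constant. Apart from the factor $\sqrt\kappa$, this is the existence criterion of [3].

The area-preserving stretch $(x,y)\mapsto(tx,y/t)$ changes $s=(l/w)^2$. Brackets $\langle\cdot\rangle$ denote the uniform average over $s\in I=[s_0,2s_0]$ at fixed $m,n$. In hypotheses and error bounds, $u$ and $\Gamma$ are taken at $s_0$.

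The *shape* of the decomposition means the gluing pattern, the ratios $l_i/l$ and $w_i/w$, and the lengths of the SD divided by $l$. Unless stated otherwise, $\varepsilon_0$ and the constants in $O,\lesssim,\asymp$ depend only on the shape. They do not depend on $m,n,s_0$ or on the twists of the channels.

**(A)** *Let $m\to\infty$ and $u\to0$, with the shape fixed and $\kappa\ge\kappa_0>0$. There are numbers $\beta$, independent of $s$, such that for any unit vector $\psi=c_+\psi_++c_-\psi_-$ and uniformly in the interval $\Omega$,*

$$\Big\langle\sum_{(E_\lambda-E_{m,n})/\Gamma\in\Omega}|(\psi,\Psi_\lambda)|^2\Big\rangle=\frac1\pi\int_\Omega\frac{\operatorname{Im}\beta\;dx}{(x+\operatorname{Re}\beta)^2+(\operatorname{Im}\beta)^2}+o(1). \tag{4}$$

*Moreover $1\lesssim\operatorname{Im}\beta\le|\beta|\lesssim1$, with constants depending also on $\kappa_0$.*

**(B)** *Let $\mathcal S$ be admissible, $\delta>0$ and $0<\sigma<1$. Outside a fraction*

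$$O\big(lw\,\delta+\Gamma/(\sigma\delta)\big) \tag{5}$$

*of $I$, exactly two levels satisfy $|E_\lambda-E_{m,n}|\le\delta$, and their eigenfunctions have squared distance at most $\sigma$ from $\mathcal S$. The constant depends also on positive lower bounds for $\kappa$ and $s_0$.*

To prove these statements, measure $x$ in units of $l$ and $y$ in units of $w$, and set

$$K=2\pi m,\qquad \nu=\pi n,\qquad P=\sqrt{\kappa K/s_0},\qquad \varepsilon=\nu/P=u/\sqrt\kappa\le\varepsilon_0 .$$

In each channel expand a function $\phi$ in normalized exponentials $e^{i\xi_\alpha x}$, with coefficients $\phi_\alpha(y)$. Write $|\phi_\alpha|_\partial$ for the Euclidean norm of the two end values, and put $d_\alpha=\xi_\alpha^2-K^2$. The two modes $\phi_\pm$ of $\mathcal C$ with $\xi=\pm K$ are called slow. All others are called fast, and by (2) they have $|d_\alpha|\gtrsim\kappa K$.

The operator $H_s=l^2(-\Delta-E_{m,n})$, shifted by $-\omega$, has the form

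$$Q(\phi,\chi)=\sum_\alpha(d_\alpha-\omega)\int\phi_\alpha\bar\chi_\alpha+s\,b(\phi,\chi),\qquad b(\phi,\chi)=\sum_\alpha\int(\phi_\alpha'\bar\chi_\alpha'-\nu^2\phi_\alpha\bar\chi_\alpha). \tag{6}$$

Integration by parts gives

$$b(\phi,\psi_\pm)=-\sqrt2\,\nu\,V_\pm\phi,\qquad V_\pm\phi=\phi_\pm(0)-(-1)^n\phi_\pm(1). \tag{7}$$

Let $\mathcal V=H^1(X)\cap\mathcal S^\perp$, and allow complex parameters in the region

$$\tfrac12s_0\le\operatorname{Re}s\le3s_0,\quad -\tfrac1{10}s_0\le\operatorname{Im}s\le0,\qquad \operatorname{Im}\omega>0,\quad|\omega|\le\tfrac1{10}s_0\nu . \tag{8}$$

Let $\ell$ be either a linear combination of the four slow end values, or the value of one fast mode at one interior point. Suppose that $\phi\in\mathcal V$ solves

$$Q(\phi,\chi)=\overline{\ell\chi}\qquad\text{for all }\chi\in\mathcal V, \tag{9}$$

and put $B=\sum_{\rm fast}\int|\phi_\alpha'|^2$. The positivity of $b(\phi,\phi)$ follows from three estimates.

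(i) Except possibly at one point, a fast mode obeys $\phi_\alpha''=q_\alpha^2\phi_\alpha$, where

$$q_\alpha^2=(d_\alpha-\omega)/s-\nu^2=(d_\alpha/s)\big(1+O(\varepsilon^2)\big).$$

Thus $|q_\alpha|\gtrsim P\ge\pi/\varepsilon_0$. Solutions of $v''=e^{i\theta}v$ on $[0,1]$ satisfy $\sup|v|^2\lesssim\int|v'|^2$ uniformly in $\theta$. This follows by compactness, because no nonzero solution is constant.

Any interval of length $2/|q_\alpha|$ has a half whose interior avoids the exceptional point. Apply the rescaled inequality on that half, and extend it to the other half by Cauchy–Schwarz. Covering the channel width by such intervals gives

$$|q_\alpha|^2\int|\phi_\alpha|^2+|q_\alpha|\sup|\phi_\alpha|^2\lesssim\int|\phi_\alpha'|^2 . \tag{10}$$

(ii) A slow mode $v$ is orthogonal to $\sin\nu y$ and obeys $v''+p^2v=A\sin\nu y$. Here $A$ is a constant and $p^2=\nu^2+\omega/s$, so $|p-\nu|\le1/5$. Integrating against $\sin\nu y$ gives $A=-2\nu[v\cos\nu y]_0^1$. By variation of constants,

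$$v(y)=v'(0)\,p^{-1}\sin py+O(|v|_\partial).$$

Since $|\int_0^1\sin py\,\sin\nu y\,dy|\ge1/4$, orthogonality forces $|v'(0)|\lesssim\nu|v|_\partial$. Hence

$$\sup|v|+\nu^{-1}\sup|v'|\lesssim|v|_\partial . \tag{11}$$

The contribution of $v$ to $b(\phi,\phi)$ is therefore $[v'\bar v]_0^1+(p^2-\nu^2)\int|v|^2=O(\nu|v|_\partial^2)$.

(iii) Each boundary circle of $\mathcal C$ contains an SD which borders another channel. Otherwise the two circles, having equal length, would be glued only to each other, and $X$ would be disconnected. On this SD the slow part of the trace is a difference of two sums of fast modes. If the SD has length $r$, the Gram matrix of $e^{\pm iKx}$ on it has least eigenvalue $r-|\sin Kr|/K\gtrsim1$. So every function in $H^1(X)$ satisfies

$$\sum_\pm|\phi_\pm|_\partial^2\lesssim\sum_{\rm fast}|\phi_\alpha|_\partial^2 . \tag{12}$$

By (10) the fast modes contribute $(1+O(\varepsilon^2))B$ to $b(\phi,\phi)$, and the right side of (12) is $O(B/P)$. The slow modes then contribute $O(\nu B/P)=O(\varepsilon B)$. Thus $b(\phi,\phi)\ge B/2$. Taking $\chi=\phi$ in (9) and writing $g_\ell=\ell\phi$, one obtains

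$$\operatorname{Im}g_\ell\ \ge\ \tfrac12|\operatorname{Im}s|\,B+\operatorname{Im}\omega\,\|\phi\|^2 . \tag{13}$$

For $\ell=0$ this gives $\phi=0$. The form $Q$ is coercive up to a compact term, so by the Fredholm alternative (9) has a unique solution. It is holomorphic in $(s,\omega)$ near every point of (8).

Define the $2\times2$ matrix $G(s,\omega)$ by $Gc=V\phi$, where $\phi$ solves (9) with $\ell=\bar c\cdot V$. By (13), $\operatorname{Im}G\ge0$. For real $s$, eliminating the component in $\mathcal V$ by means of (7) gives the compression of the resolvent to $\mathcal S$:

$$(H_s-\omega)^{-1}\big|_{\mathcal S}=-\big(\omega+2\nu^2s^2G\big)^{-1}. \tag{14}$$

Below the real axis, $G$ is determined by the gluing alone. For the trace $f$ of an $H^1$ function on the union of the SD, let $f_\alpha\in\mathbb C^2$ be the end values of mode $\alpha$. Put

$$J(f,\tilde f)=\sum_\alpha\sqrt{d_\alpha}\;f_\alpha\cdot\overline{\tilde f_\alpha},\qquad \|f\|_*^2=\sum_\alpha|d_\alpha|^{1/2}|f_\alpha|^2 . \tag{15}$$

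Throughout, $\sqrt d=-i|d|^{1/2}$ for $d<0$. By (12), $\sum_\pm|f_\pm|^2\lesssim(\kappa K)^{-1/2}\|f\|_*^2$. Hence $\|\cdot\|_*$ is a complete norm on traces, equivalent for fixed $K$ to the $H^{1/2}$ norm on the circles. Since $\operatorname{Re}\,[e^{i\pi/4}J(f,f)]=\|f\|_*^2/\sqrt2$, the form $J$ is invertible. Define

$$W=\sqrt K\,VJ^{-1}V^*,\qquad\text{so that}\qquad\|W\|\lesssim\kappa^{-1/2}.$$

This matrix does not depend on $s$.

Let $\phi$ solve (9) with $\ell=\bar c\cdot V$, and let $f,\tilde f$ be the traces of $\phi,\chi$. Every trace comes from some $\chi\in\mathcal V$, because $\psi_\pm$ have zero trace. Integration by parts gives $Q(\phi,\chi)=s\sum_\alpha[\phi_\alpha'\bar\chi_\alpha]$.

Suppose that $|\operatorname{Im}s|\ge\sqrt\varepsilon\,s_0$. Then $q_\alpha=\sqrt{d_\alpha}\,s^{-1/2}(1+O(\varepsilon^2))$ has $\operatorname{Re}q_\alpha\gtrsim\sqrt\varepsilon P\ge\varepsilon^{-1/2}$. The matrix taking the end values of a fast mode to its outward derivatives has entries $q_\alpha\coth q_\alpha w_i$ and $-q_\alpha/\sinh q_\alpha w_i$. It therefore equals $q_\alpha(1+O(\varepsilon))$. By (11) the slow modes contribute at most a constant times $s_0\nu(\kappa K)^{-1/2}\|f\|_*\|\tilde f\|_*$. Altogether,

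$$c\cdot\overline{V\tilde f}=\sqrt s\,\big[J(f,\tilde f)+O(\varepsilon)\|f\|_*\|\tilde f\|_*\big]. \tag{16}$$

Inverting $J$ yields

$$\sqrt{sK}\,G(s,\omega)=W+O(\varepsilon/\sqrt\kappa)\qquad\text{for }|\operatorname{Im}s|\ge\sqrt\varepsilon\,s_0 . \tag{17}$$

A lower bound is also needed, at the point $s_*=s_0(3/2-i/20)$. Fix a smooth bump $\theta\ge0$ inside an SD of the lower circle of $\mathcal C$ which borders another channel. For $|c|=1$ take $\tilde f=\theta(x)(c_+e^{iKx}+c_-e^{-iKx})$. The Gram bound in (iii) gives $c\cdot\overline{V\tilde f}\gtrsim1$, and the rapid decay of $\hat\theta$ gives $\|\tilde f\|_*^2\lesssim\sqrt K$. So (16) implies $\|f\|_*^2\gtrsim1/(s_0\sqrt K)$. By (10), $B\gtrsim s_0^{-1/2}\|f\|_*^2$. With (13) and (17) this shows that

$$\operatorname{Im}G(s_*,\omega)\gtrsim(s_0K)^{-1/2},\qquad \|G(s_*,\omega)\|\lesssim(\kappa s_0K)^{-1/2}. \tag{18}$$

The next step is to show that, for $m\to\infty$ and $\kappa\ge\kappa_0$,

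$$W=\beta\,\mathrm{Id}+o(1),\qquad \beta:=W_{++},\qquad\operatorname{Im}\beta\gtrsim1 . \tag{19}$$

The diagonal entries of $W$ are equal, because $J(f_1,f_2)=J(\bar f_2,\bar f_1)$ and $V_-f=\overline{V_+\bar f}$. For the other assertions it is enough to argue along subsequences.

Fix $c$ and let $f=\sqrt K J^{-1}V^*c$, so that $Vf=Wc$. Then $K^{-1/2}\|f\|_*^2$ and $\|f\|_{L^2}$ are bounded. On each SD put $h_\pm=e^{\mp iK(x-x_e)}f$, where $x_e$ is its left end. Pass to a subsequence on which the parity of $n$ is constant and $h_\pm$ converge weakly in $L^2$. Arrange also that the finitely many quantities $x_e$, $e^{iKx_e}$, $e^{iKl_i}$ converge on every circle. From now on $h_\pm$ denote the limits.

Write $\xi_\alpha=\pm K+\tau$. For bounded $\tau$ one has $d_\alpha/K\to\pm2\tau$, and the coefficients of $f$ converge to numbers $\hat h_\pm(\tau)$. These are the Fourier coefficients of $h_\pm$ multiplied by a constant phase on each SD. The limiting $\tau$ run over an arithmetic progression, which contains $0$ only on the two circles of $\mathcal C$.

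By Fatou's lemma, $h_\pm\in H^{1/4}$. Test the equation for $f$ with $e^{\pm iK(x-x_e)}\tilde h$, where $\tilde h$ is smooth and supported inside the SD. The coefficients of $\tilde h$ decay rapidly, so the limit can be taken term by term:

$$\sum_{\rm circles}\sum_\tau\sqrt{\pm2\tau}\;\hat h_\pm(\tau)\,\overline{\hat{\tilde h}(\tau)}=c_\pm\overline{V_\pm\tilde h}. \tag{20}$$

Here $V_\pm$ is the combination (7) of the two coefficients with $\tau=0$, and $(Wc)_\pm\to V_\pm h_\pm$. Since $1/4<1/2$, multiplication by step functions is bounded on $H^{1/4}$, and the test functions used are dense in it [13]. Hence (20) holds for all $\tilde h\in H^{1/4}$.

Suppose that $c_\pm\overline{V_\pm h_\pm}=0$. Taking $\tilde h=h_\pm$ shows that all coefficients with $\tau\ne0$ vanish. Then $h_\pm$ is zero on the circles of the other channels and has constant modulus on each circle of $\mathcal C$. By (iii), $h_\pm=0$. This proves uniqueness in (20), and shows that the off-diagonal entries of $W$ tend to zero.

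For $c=(1,0)$, equation (20) gives $\lim\operatorname{Im}\beta=\sum_{\tau<0}|2\tau|^{1/2}|\hat h_+(\tau)|^2$. If this sum vanished, the series $\sum_\tau\hat h_+(\tau)e^{i\tau x}$ of every circle would extend holomorphically to $\operatorname{Im}x>0$. On a shared SD two such series agree up to a constant factor and a shift of $x$. By the reflection principle they then agree everywhere.

As $\operatorname{Im}x\to\infty$, the series of the other channels tend to zero, while those of $\mathcal C$ tend to $\hat h_+(0)$. By (iii) it follows that $V_+h_+=0$, and so $h_+=0$. This contradicts (20) and proves (19).

Statement (A) now follows from Cauchy's theorem. Put $\gamma(s)=l^2\Gamma=2\nu^2s^{3/2}K^{-1/2}$, fix $z$ with $\operatorname{Im}z>0$, and let

$$\Phi(s)=-\big[z+\sqrt{sK}\,G(s,\gamma(s)z)\big]^{-1}.$$

By (14), $\langle\bar c\cdot\Phi c\rangle$ is the Stieltjes transform of the probability measure on the left of (4).

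Consider the rectangle with upper side $I$ and depth $\sqrt\varepsilon s_0$. There $|\gamma|\lesssim s_0\nu u$ and $\arg s=O(\sqrt\varepsilon)$, so (8) holds for small $\varepsilon$. Also $\operatorname{Im}(z/\sqrt s+\sqrt KG)\gtrsim s_0^{-1/2}\operatorname{Im}z$. Hence $\Phi$ is holomorphic and $\|\Phi\|\lesssim1/\operatorname{Im}z$.

The short sides contribute $O(\sqrt\varepsilon)$ to the average, and (17) applies on the lower side. Therefore $\langle\Phi\rangle=-(z+\beta)^{-1}+o(1)$, which is the transform of the right side of (4). Along any subsequence on which $\beta$ converges, the measures converge weakly. The limit has no atoms, so the convergence is uniform over intervals. This proves (A).

Statement (B) requires bounds on the tails of the line and on the surrounding levels. Let $\mu$ be the sum of the spectral measures of $\psi_+$ and $\psi_-$ for $H_s$. Let $x_j,\varphi_j$ be the eigenvalues and normalized eigenfunctions of the form of $H_s$ restricted to $\mathcal V$. With $\gamma_0=\gamma(s_0)$, the following hold for admissible $\mathcal S$ and $0<\eta\le s_0\nu/100$:

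$$\langle\mu(|x|\le\eta)\rangle\lesssim\frac{\eta}{\gamma_0},\qquad \langle\mu(|x|>\eta)\rangle\lesssim\frac{\gamma_0}{\eta\sqrt\kappa},\qquad \langle\#\{j:|x_j|\le\eta\}\rangle\lesssim\frac{\eta}{\sqrt{\kappa s_0}}. \tag{21}$$

The first bound holds trivially for larger $\eta$ as well, since $\gamma_0=2s_0\nu u$.

All three rest on the inequality $\langle U\rangle\lesssim U(s_*)$ for nonnegative harmonic functions on the closed $s$-rectangle in (8). It holds because the harmonic measure seen from $s_*$ has density $\gtrsim1/s_0$ on $I$.

For the first two bounds take $\omega=i\eta s^2/s_0^2$, which satisfies (8), and put

$$Z=2\nu^2s_0^2G/\eta,\qquad U=-\operatorname{Im}\operatorname{tr}(i+Z)^{-1}.$$

Since $\operatorname{Im}Z\ge0$, the function $U$ is harmonic and $0\le U\le2$. On $I$, (14) gives

$$U=\int\frac{|\omega|^2}{x^2+|\omega|^2}\,d\mu(x),\qquad \eta\le|\omega|\le4\eta .$$

At $s_*$, (18) gives $U\lesssim\eta/\gamma_0$ and $2-U=\operatorname{Im}\operatorname{tr}[iZ(i+Z)^{-1}]\lesssim\gamma_0/(\eta\sqrt\kappa)$. It remains to apply the harmonic inequality to $U$ and to $2-U$.

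For the third bound take $\omega=i\eta$. On $I$,

$$\operatorname{Im}g_\ell=\sum_j\frac{\eta\,|\ell\varphi_j|^2}{x_j^2+\eta^2}\ \ge\ \frac1{2\eta}\sum_{|x_j|\le\eta}|\ell\varphi_j|^2 .$$

At $s_*$, (13) gives $B\lesssim|g_\ell|/s_0$. If $\ell$ is a value of the fast mode $\alpha$, then $|g_\ell|^2\lesssim B/|q_\alpha|$ by (10), so $|g_\ell|\lesssim(s_0|d_\alpha|)^{-1/2}$. If $\ell$ is a slow end value, (12) similarly gives $|g_\ell|\lesssim(s_0\kappa K)^{-1/2}$.

When $|x_j|\le\eta$ one has $\|\partial_x\varphi_j\|^2\le K^2+s\nu^2+\eta\le2K^2$. So at least half the mass of $\varphi_j$ lies in modes with $|\xi_\alpha|\le2K$. Its slow modes obey (11), whose proof also covers real $\omega$. Hence

$$1\lesssim\sum_{{\rm fast},\,|\xi_\alpha|\le2K}\int|\varphi_{j,\alpha}(y)|^2dy+\sum_\pm|\varphi_{j,\pm}|_\partial^2 .$$

Sum over these $j$ and apply the harmonic inequality to each $\operatorname{Im}g_\ell$. Comparison with $\int_{-2K}^{2K}|\xi^2-K^2|^{-1/2}d\xi$ shows that the sum of $|d_\alpha|^{-1/2}$ over these fast modes is $O(1+(\kappa K)^{-1/2})$. This completes (21).

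In proving (B) one may assume that $lw\delta$ is small. The window corresponds to $\eta=l^2\delta=lw\delta\sqrt s$, which is then in the allowed range and varies by a factor $\sqrt2$ over $I$. By (21) and Markov's inequality, outside a fraction (5) of $I$ the window contains no $x_j$ and carries $\mu$-mass at least $2-\sigma$.

Since $\mathcal V$ has codimension two, interlacing allows at most two levels of $H_s$ in the window. A mass exceeding $1$ requires at least two. Their squared projections on $\mathcal S$ add up to at least $2-\sigma$, so each is at least $1-\sigma$. This proves (B).

When $lw\Gamma\to0$ and $s_0$ is bounded below, one may take $\delta=(\Gamma/lw)^{1/2}$ and $\sigma=(lw\Gamma)^{1/4}$. Then (A) becomes a Cauchy law for the displacements $(E_\lambda-E_{m,n})/\Gamma$ of individual levels.

The uniformity of these estimates makes it possible to sum over all channels of a Veech surface, that is, one whose affine group has as derivatives a lattice $\Lambda\subset SL(2,\mathbb R)$. The following facts are known [14].

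(a) The surface splits into channels in the direction of any channel.

(b) Channels fall into finitely many classes under affine automorphisms. Shape and area $lw$ are constant within a class, on all the surfaces $gX$ with $g\in SL(2,\mathbb R)$.

(c) On each $gX$, the number of channels of a class with $l<L$ is asymptotic to a positive multiple of $L^2$.

(d) The Haar mean over $SL(2,\mathbb R)/\Lambda$ of a sum over a class unfolds into a constant times $\int_0^\infty l\,dl$ of the summand averaged over shears along the channel.

Shears change only the twists. Also $l\,dl\propto ds/\sqrt s$ is comparable to the uniform measure on each interval $[s_0,2s_0]$. So the preceding bounds apply to the Haar mean.

Fix $0<\sigma<1$ and $0<\delta\le1$. Call $\Psi_\lambda$ a *superscar* if, for some admissible plane of some channel, its squared distance from the plane is at most $\sigma$ and $|E_\lambda-E_{m,n}|\le\delta$. Let $\mathcal N(E)$ be the number of superscars of $gX$ with $E_\lambda\le E$, for any measurable choice of eigenbasis.

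**(C)** *Let $X$ be a Veech surface on which $\kappa>0$ for some channel and some $m$. For large $E$, the Haar mean satisfies*

$$\overline{\mathcal N}(E)\asymp\delta^{6/7}E^{5/7}, \tag{22}$$

*with constants depending only on $X$ and $\sigma$. For almost every $g$ and all sufficiently large $E$,*

$$E^{5/7}(\ln E)^{-2}\le\mathcal N(E)\le E^{5/7}(\ln E)^2 . \tag{23}$$

For the upper bound, note that each superscar contributes at least $1-\sigma$ to the $\mu$-mass of the window of some admissible plane with $E_{m,n}\le E+1$. By (21) the average of that mass is $O(\min(1,\delta/\Gamma))$, uniformly in $\kappa$. A plane admissible somewhere in $[s_0,2s_0]$ is admissible at $s_0$, so this bound covers all cases.

For these planes $m\le l\sqrt E$. Since $w\asymp1/l$,

$$\delta/\Gamma\lesssim n^{-2}(L/l)^{7/2},\qquad L=(\delta E^{1/4})^{2/7}.$$

Using $\sum_{n\ge1}\min(1,R/n^2)\lesssim\min(\sqrt R,R)$ and (d), one finds

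$$\overline{\mathcal N}(E)\lesssim\sqrt E\int_0^\infty l^2\min\big\{(L/l)^{7/4},(L/l)^{7/2}\big\}\,dl\asymp\sqrt E\,L^3=\delta^{6/7}E^{5/7}. \tag{24}$$

For the lower bound, take the class in the hypothesis. No ratio $l_i/l$ is an integer, so at $m=1$ one has $\kappa=2\kappa_0$ for some $\kappa_0>0$. The integers $m$ for which every $(m-1)l_i/l$ is within $\kappa_0$ of an integer have bounded gaps, by recurrence of a torus rotation. They all satisfy $\kappa\ge\kappa_0$.

For $0<t\le1$ put $L=(tE^{1/4})^{2/7}$. Consider the planes of this class with

$$n=1,\qquad L\le l\le2^{1/4}L,\qquad L\sqrt E\le8\pi m\le2L\sqrt E,\qquad\kappa\ge\kappa_0 .$$

For the values of $t$ used below, $L\to\infty$. These planes have $\Gamma\asymp t$ and $u^2\asymp L^3/\sqrt E\to0$, so they are admissible, and $E_{m,n}\le E-1$. Their number is $\asymp L^3\sqrt E=t^{6/7}E^{5/7}$, in the mean by (d) and on each $gX$ by (c).

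Distinct planes of this family are almost orthogonal. For parallel or disjoint channels they are exactly orthogonal. If $\mathcal C'$ crosses $\mathcal C$ at an angle $\vartheta$, then $l'|\sin\vartheta|\ge w$, so $|\sin\vartheta|\gtrsim L^{-2}$. In the unscaled coordinates of $\mathcal C$,

$$\|\partial_y\psi_\pm\|\lesssim L,\qquad \|\partial_y\psi'_\pm\mp ik'\sin\vartheta\,\psi'_\pm\|\lesssim L,$$

where $\psi'_\pm$ are the states of $\mathcal C'$. The antisymmetry of $\partial_y$ on $H^1(X)$ then bounds all overlaps by $O(L^3/\sqrt E)$. So for large $E$ no eigenfunction is within squared distance $1/4$ of two of these planes.

Apply (B) with tolerance $\min(\sigma,1/4)$ and a window $\delta'\le\delta$. Different planes for which its conclusion holds give different superscars. The mean number of planes for which it fails is

$$O(\delta'+t/\delta')\;t^{6/7}E^{5/7}. \tag{25}$$

Taking $\delta'=c\delta$ and $t=c^2\delta$, with $c$ a small constant, completes (22).

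Next take $E=2^j$, $t=j^{-9/4}$ and $\delta'=\sqrt t$. The first factor in (25) is summable in $j$. So for almost every $g$ the proportion of failures tends to zero, and $\mathcal N(2^j)\gtrsim j^{-27/14}2^{5j/7}$. By (24) the series $\sum_jj^{-2}2^{-5j/7}\mathcal N(2^j)$ has finite mean, so its terms tend to zero almost everywhere. Monotonicity of $\mathcal N$ now gives (23).

By comparison, the mean number of all admissible planes below $E$ is of order

$$\int_0^{E^{1/6}}(l\sqrt E)\,(E^{1/4}l^{-3/2})\,l\,dl\asymp E,$$

as estimated in [3]. The fraction realized as eigenfunctions at the predicted energy is therefore of order $E^{-2/7}$. The upper bound does not exclude similar eigenfunctions at other energies, or in non-admissible planes.

The surfaces of both models of [3] satisfy the hypothesis of (C). The right triangle with angle $\pi/8$ unfolds into the regular octagon. In every periodic direction it has two channels, with length ratio $\sqrt2$ or $1+\sqrt2$. Hence $\kappa>0$ for all channels and all $m$.

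The barrier billiard is the rectangle $0<x<l/4$, $0<y<a$, with the Neumann condition on $x=0$, $0<y<w/2$ and the Dirichlet condition elsewhere. In [3] $w=a$, which gives a Veech surface. The billiard unfolds into a channel of length $l$ and width $w$, and two channels of length $l/2$. Each circle of the long channel consists of two SD, and each of these is a whole circle of a short channel.

For odd $m$ one has $\kappa=1/2$. If also $n$ is even, the state $\cos kx\,\sin(\pi ny/w)$ on $0<y<w/2$ unfolds into an element of $\mathcal S$ with the symmetry of the billiard eigenfunctions. The stretch changes only the aspect ratio, so for this channel (A) is a statement about the billiard itself. For oblique channels the stretched surface is in general no longer a billiard.

For this junction (20) can be solved by the classical residue method for waveguides [15]. The factorization used is a small-angle counterpart of the one in [16]. The two ends of the long channel decouple and contribute equally.

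Seek $h_+$ with period $1/2$ in the phase convention of the long circle. Put $e_j=e^{2\pi ijr}$ with $r=2x$. Then (20) requires, on $0<r<1$,

$$\sum_{j\in\mathbb Z}a_je_j=\sum_{j\in\mathbb Z+1/2}a_je_j,\qquad \sqrt{8\pi}\sum_{2j\in\mathbb Z}\sqrt j\,a_je_j=1, \tag{26}$$

and $\beta\to2a_0$. Define

$$\Pi(q)=\Pi_0(q)\,\Pi_0(iq),\qquad \Pi_0(q)=\prod_{j\ge1}\frac{1+q/\sqrt j}{1+q/\sqrt{j-1/2}} .$$

For $|\arg q|\le3\pi/4$ the function $F(j)=\ln(1+q/\sqrt j)$ satisfies $F''=O(j^{-2})$ uniformly in $q$. Hence $\ln\Pi_0=-F(1/2)/2+O(1)$. It follows that $|\Pi(q)|\asymp(1+|q|)^{-1}$ in the half-plane $-3\pi/4\le\arg q\le\pi/4$. The opposite half-plane is controlled by the identity

$$\Pi(q)\,\Pi(-q)=\frac{\tan\pi q^2}{\pi q^2}.$$

Now consider

$$R(q)=2\pi i\,\Pi(q)\,\frac{e^{2\pi iq^2r}}{e^{2\pi iq^2}-1}.$$

Its poles lie at $\sqrt j$ for integer $j$ and at $-\sqrt j$ for half-integer $j$. Denote the residues by $\rho_je_j$ and $-\rho_je_j$ respectively. The estimates on $\Pi$ give $\rho_j=O(1/|j|)$. The pole at $0$ is double, with $R\sim q^{-2}$ and $\rho_0=\Pi'(0)$.

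On the circles $|q|^2=N+1/4$, with $N$ an integer,

$$|qR|\lesssim\exp\big(-2\pi\min(r,1-r)\,|\operatorname{Im}q^2|\big).$$

So the contour integrals of $R$ and $qR$ tend to zero, locally uniformly in $r$. The two resulting residue identities are exactly (26), with $a_j=-\rho_j/\sqrt{8\pi}$. This solution lies in $H^{1/4}$, so it is the unique solution of (20). Finally $\Pi_0'(0)=-\sqrt2\sum_{j\ge1}(-1)^{j-1}j^{-1/2}$, and therefore

$$\beta\to(1+i)\,\frac{(1-\sqrt2)\,\zeta(1/2)}{\sqrt\pi}\approx0.341\,(1+i). \tag{27}$$

The line has full width $4\pi^{3/2}(1-\sqrt2)\zeta(1/2)\,n^2w^{-3}\sqrt{l/k}$, and its centre lies below $E_{m,n}$ by half that width. The dependence on $n,w,l,k$ is the one predicted in [3]. The constant is $2-\sqrt2$ times the value obtained in [5] from an open array of the same period $l/2$.

The count also restricts the participation ratios. Let $C$ denote the overlaps of an eigenfunction with the scar states. By (23), for almost every $g$ the mean of $\sum|C|^{2q}$ over levels below $E=k^2$ is at least $k^{-4/7-o(1)}$, for each fixed $q$. The dimension $D_q=1/2$ estimated in [3] corresponds to $k^{-(q-1)/2}$, so it cannot describe these mean moments when $q>15/7$. This does not contradict the fits of [3], which concern typical values in a trigonometric basis.

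To sum up, non-resonant scar states have a Breit–Wigner profile on average over a stretch whenever the perturbation parameter tends to zero. They become individual eigenfunctions when their width is small compared with the level spacing. On the Veech surfaces considered, the first condition admits channels up to length $k^{1/3}$, and the second only up to $k^{1/7}$. The number of superscar eigenfunctions consequently grows as $E^{5/7}$.

&nbsp;

[1] A. I. Shnirelman, Usp. Mat. Nauk **29**, 181 (1974).

[2] P. J. Richens and M. V. Berry, Physica D **2**, 495 (1981).

[3] E. Bogomolny and C. Schmit, Phys. Rev. Lett. **92**, 244102 (2004); arXiv:nlin/0402017.

[4] E. Bogomolny and C. Schmit, Nonlinearity **16**, 2035 (2003).

[5] E. Bogomolny, *Formation of superscar waves in plane polygonal billiards*, arXiv:1902.02334.

[6] E. Bogomolny *et al.*, Phys. Rev. Lett. **97**, 254102 (2006).

[7] J. Marklof and Z. Rudnick, J. Spectr. Theory **2**, 107 (2012).

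[8] O. Friedland and H. Ueberschär, arXiv:1812.08467; arXiv:1909.09798.

[9] A. Hassell, Ann. of Math. **171**, 605 (2010).

[10] Z. Li and M. Zworski, *Bouncing-ball modes in ergodic billiards*, arXiv:2609.36501.

[11] S. Löck, A. Bäcker, and R. Ketzmerick, Phys. Rev. E **85**, 016210 (2012).

[12] P. A. Mello, P. Pereyra, and T. H. Seligman, Ann. Phys. **161**, 254 (1985); M. Aizenman and S. Warzel, arXiv:1312.7769.

[13] J.-L. Lions and E. Magenes, *Non-Homogeneous Boundary Value Problems and Applications I* (Springer, 1972), Chap. 1, Sec. 11.

[14] W. A. Veech, Invent. Math. **97**, 553 (1989); Ann. of Math. **148**, 895 (1998); E. Gutkin and C. Judge, Duke Math. J. **103**, 191 (2000).

[15] R. Mittra and S. W. Lee, *Analytical Techniques in the Theory of Guided Waves* (Macmillan, 1971).

[16] E. Bogomolny, *Barrier billiard and random matrices*, arXiv:2107.03364.
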